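\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bm}{\mathbf{B}_-}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\newtheorem{introrem}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Effective bounds for klt singularities of full rank}
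\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraga showed that an $n$-dimensional klt singularity with $\zz_k^n$ in its regional fundamental group degenerates to a log crepant equivalent toric quotient singularity, once $k$ exceeds an unspecified constant. We prove that it suffices that $k\geq 20n^2$, or that $k$ be divisible by a prime power $q\geq 2n-1$. No condition on the boundary is needed. The underlying projective result is that a faithful action of $\zz_k^n$ on a rationally connected $n$-fold is birationally diagonal if $k\geq 20(n+1)^2$, or if $k$ is divisible by a prime power $q\geq 2n+1$. For $n\geq 2$, the latter bound is optimal. We also obtain the optimal prime power bound for the existence of an invariant log canonical volume form on a klt germ.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The regional fundamental group of an $n$-dimensional klt singularity is finite~\cite{Xu14,Bra21}, and it has an abelian subgroup of rank at most $n$ and bounded index~\cite{BFMS22}. Toric pairs realize the groups $\zz_k^n$ for every $k$. Moraga proved a converse~\cite[Theorem 1]{Mor20}: if the boundary has standard coefficients and the group contains $\zz_k^n$ with $k\geq N(n)$, then the singularity degenerates to a log crepant equivalent toric quotient singularity. His constant $N(n)$ comes from the boundedness of Fano varieties and of complements, and no value for it is given.

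We recall his terminology. A projective variety $E$ of dimension $d$ is \emph{log crepant equivalent toric} if $(E,B)$ is crepant birational to $(\pp^d,H_0+\dots+H_d)$ for some boundary $B$, where the $H_i$ are the coordinate hyperplanes. A klt orbifold cone over a finite quotient of such a variety is a \emph{log crepant equivalent toric quotient} (\emph{lce-tq}) singularity.

Our main theorem makes the constant explicit and removes the hypothesis on the coefficients.

\begin{introthm}\label{thm:local}
Let $x\in (X,\Delta)$ be a klt singularity of dimension $n\geq 2$ with $\zz_k^n\leqslant \pi_1^{\rm reg}(X,\Delta;x)$. Assume that $k\geq 20n^2$, or that $k$ is divisible by a prime power $q\geq 2n-1$. Then $x\in(X,\Delta)$ degenerates to an lce-tq singularity.

More precisely, take any plt blow-up at $x$, and let $E_Y$ be the divisor that it induces over the universal cover. Then $E_Y$ is log crepant equivalent toric, through a birational map under which $\zz_k^n$ acts diagonally on $\pp^{n-1}$.
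\end{introthm}

The bound $2n-1$ is optimal for the second assertion, from which the first is deduced. For $n\geq 3$, the second assertion fails for every $2\leq k\leq 2n-2$. If $k=2n-2$ and $n\geq 4$, then $E_Y$ need not even be rational. The examples are in Section~\ref{sec:ex}.

\subsection{Rationally connected varieties with full rank automorphisms}
Theorem~\ref{thm:local} rests on two projective statements. The first one holds for all rationally connected varieties.

\begin{introdef}
An action of a finite abelian group on an $n$-dimensional variety $X$ over $\kk$ is \emph{birationally diagonal} if $\kk(X)=\kk(x_1,\dots,x_n)$ for some eigenfunctions $x_i$. In this case we put
\[
\omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
\end{introdef}

\begin{introthm}\label{thm:diag}
Let $G$ be a finite abelian group acting faithfully on a rationally connected variety $X$ of dimension $n$, with $\zz_k^n\leqslant G$. Assume that $k\geq 20(n+1)^2$, or that $k$ is divisible by a prime power $q\geq 2n+1$. Then the action of $G$ is birationally diagonal. In particular, $X$ is rational.
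\end{introthm}

For $n\geq 2$, the conclusion fails for every $2\leq k\leq 2n$. Thus, for a prime power $q$, all faithful actions of $\zz_q^n$ on rationally connected $n$-folds are birationally diagonal if and only if $q>2n$.

\begin{introthm}\label{thm:FT}
In the setting of Theorem~\ref{thm:diag}, assume that $X$ is of Fano type. Then $B=-\dv(\omega)$ is a reduced effective divisor. Hence $(X,B)$ is a $G$-invariant log canonical pair with $K_X+B\sim 0$, and it is equivariantly crepant birational to $(\pp^n,H_0+\dots+H_n)$.

Suppose moreover that $(X,\Delta)$ is a $G$-invariant klt pair, that $-(K_X+\Delta)$ is big and nef, and that the nonzero coefficients of $\Delta$ are at least $\frac12$. If $k\geq 20(n+1)^2$ or $q\geq 2n+2$, then $B\geq\Delta$.
\end{introthm}

For Fano type varieties and an unspecified bound on $k$, a crepant toric model is given by~\cite[Theorem 2]{Mor20}. That theorem also asserts that the torus embeds in $X$, a point that we do not address. J.~Xu~\cite{Xu18} proved that $X$ is rational when $k$ is a prime beyond an unspecified bound, again using boundedness of Fano varieties. For surfaces and $G=\zz_p^2$ with $p\geq5$, Theorem~\ref{thm:diag} is due to Beauville~\cite{Bea07}. The question of which abelian groups can act at all is treated by Koll\'ar and Zhuang~\cite{KZ24}, who bound the rank of $p$-groups, and by Loginov~\cite{Log26}, who settles dimension three. Our proofs use neither boundedness of Fano varieties nor boundedness of complements.

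\begin{introrem}
We do not determine the optimal bound when all prime power factors of $k$ are small. The least $N$ such that Theorem~\ref{thm:diag} holds for all $k\geq N$ satisfies $2n+1\leq N\leq 20(n+1)^2$ for $n\geq2$. The guess $N=2n+1$ is false for even $n$, by Example~\ref{ex:composite}. We know of no counterexample with $k\geq 2n+3$.
\end{introrem}

\subsection{Complements on klt singularities of full rank}
On a klt germ, a full rank action singles out a $1$-complement. This may be compared with~\cite[Theorem 5]{Mor20}. It is also a link in our induction.

\begin{introthm}\label{thm:comp}
Let $A=\zz_k^n$ act faithfully on an $n$-dimensional klt germ $x\in(X,\Delta)$, where the nonzero coefficients of $\Delta$ are at least $\frac12$. Assume that $k\geq 20n^2$, or that $k$ is divisible by a prime power $q\geq 2n$. Let $B_x$ be the sum of the prime divisors through $x$ that are fixed pointwise by some nontrivial element of $A$. Then, near $x$:
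\begin{enumerate}
\item $B_x=-\dv(\omega_x)$ for an $A$-invariant rational $n$-form $\omega_x$,
\item $(X,B_x)$ is log canonical and $B_x\geq \Delta$, and
\item each component of $B_x$ is fixed pointwise by an element of order $k$.
\end{enumerate}
\end{introthm}

The bounds $2n+2$ in Theorem~\ref{thm:FT} and $2n$ in Theorem~\ref{thm:comp} are optimal as well.

\section{Sketch of the proof}

We prove Theorems~\ref{thm:diag}, \ref{thm:FT}, and~\ref{thm:comp} together, by induction on the dimension. Theorem~\ref{thm:comp} follows from the projective theorems in one dimension less, by lifting a complement from a plt blow-up. For Theorem~\ref{thm:diag}, it is enough to find an equivariant fibration with rationally connected fibers. By the minimal model program, we may look for it on a Fano variety $X$ of invariant Picard rank one. There are two methods.

For a prime power $q=p^e$, we compute equivariant Euler characteristics in the representation ring modulo $p$. Up to a high power of the augmentation ideal, they depend only on a neighborhood of the fixed points. Let $D$ be the sum of the divisors with nontrivial inertia. If the complement of $D$ were of log general type, this congruence would give a member of $|2K_X+D|$ with too large a multiplicity along a component of $D$. So we arrive at a log Calabi--Yau pair. A second use of the congruence starts a two-ray game, which produces the fibration.

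For arbitrary $k$, we compare Seshadri constants on $X$ and on its quotient. The latter is at most $n/k$ times the former. We then map $X$ into a torus by eigensections of small degree. If the image is not stable under a subtorus, then a determinant of jets gives an invariant divisor that is too singular at a general point. So $X$ has a birational $\Gm$-action, whose orbits give the fibration.

\section{Preliminaries}

The ground field $\kk$ is algebraically closed of characteristic zero. We follow~\cite{KM98} for singularities of pairs, and~\cite[\S3]{Mor20} for plt blow-ups and regional fundamental groups. We write $a_E$ for log discrepancies, $\Bm$ for the diminished base locus, $A[d]$ for the $d$-torsion of $A$, and $\varphi$ for Euler's function. Varieties of Fano type are rationally connected~\cite{Zha06}.

\subsection{Varieties with a group action}
The induction passes through generic fibers, so we allow the group to act on the field of constants.

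Let $\LL/\kk$ be a finitely generated extension, and let a finite abelian group $G$ act on $\LL$ over $\kk$. A \emph{$G$-variety} is a normal, geometrically integral, projective $\LL$-variety $X$ with a compatible action of $G$. It is the generic fiber of an equivariant contraction of $\kk$-varieties. So equivariant resolutions and the equivariant form of~\cite{BCHM10} are available; see~\cite{Pro21}. Every $G$-stable $\kk$-subspace of $\LL(X)$ is spanned by $G$-eigenfunctions.

Points, curves, and prime divisors are taken over an uncountable algebraically closed field $\Omega\supset\LL$. A divisor is \emph{invariant} if it is defined over $\LL$ and stable under $G$. A minimal nonzero effective integral invariant divisor is \emph{$G$-prime}. We say that $X$ has \emph{rank one} if it is a klt Fano variety and each invariant divisor $D$ satisfies $D\sim_\qq-(\deg D)K_X$ for a rational number $\deg D$. An equivariant Mori fiber space over a point has rank one.

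Throughout, $A\leqslant G$ is a subgroup that acts trivially on $\LL$ and faithfully on $X$, and $n=\dim X$. We consider two hypotheses:
\begin{enumerate}
\item[(P)] $A\simeq\zz_k^n$, where $k=q=p^e\geq 2n+1$ is a prime power;
\item[(Q)] the exponent of $A$ divides $k$, $|A|\geq k^n$, and $k\geq 20(n+1)^2$.
\end{enumerate}
Under (P), we have $\varphi(q)\geq q/2>n$.

\subsection{Invariant volume forms}
The \emph{inertia group} of a subvariety consists of the elements of $A$ that fix it pointwise. For a prime divisor it is cyclic. We call the divisor \emph{fixed} if this group is nontrivial.

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item Along a prime divisor with inertia of order $b$, an $A$-invariant rational $n$-form has order congruent to $-1$ modulo $b$.
\item Suppose that $A\simeq\zz_k^n$ with $k\geq2$, and that $\LL(X)=\LL(x_1,\dots,x_n)$ for eigenfunctions $x_i$. Then $\omega$ has at most simple poles on every model. Its poles are the toric divisorial valuations, and these have inertia of order $k$. Up to a scalar, $\omega$ is independent of the $x_i$.
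\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the inertia group acts on a local equation of the divisor through a faithful character $\nu$, and on the leading term of a form of order $j$ through $\nu^{j+1}$. In (2), only the last assertion needs proof. A second such form has at most simple poles on the first model $\pp^n$, and they lie along fixed divisors. These are the coordinate hyperplanes, so the form is a multiple of $\omega$.
\end{proof}

\subsection{Fixed points and the minimal model program}
Let $W$ be a smooth projective variety of dimension $n\geq2$ with a faithful action of $\zz_p^n$. Let $T$ be the set of fixed points. At a point of $T$, the group acts on the tangent space as $\mu_p^n$. So $T$ is finite, and exactly $n$ fixed divisors pass through each of its points, crossing normally. The next lemma is a variant of the collapsing argument of~\cite{dFKX17}.

\begin{lemma}\label{lem:persist}
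Let $\Sigma$ be a reduced snc divisor containing all the fixed divisors that meet $T$. Then $T\cap\Bm(K_W+\Sigma)=\emptyset$.
\end{lemma}

\begin{proof}
Let $C$ be a one-dimensional stratum of $\Sigma$ through a point of $T$. The group acts on $C$ through $\zz_p$. A cyclic cover of prime degree cannot have exactly one branch point. So $C$ contains at least two points of $T$.

Run a $(K_W+\Sigma)$-MMP with scaling of an ample divisor $H$. We claim that each step is an isomorphism near $T$. Assume this up to the model $(W_i,\Sigma_i)$, and let $f\colon W_i\to Z$ be the next contraction. By adjunction, $(K_{W_i}+\Sigma_i)\cdot C\geq -2+2=0$ for each curve $C$ as above. Hence $f$ is finite on the union $\Gamma$ of the $n$ such curves through a point $P\in T$.

The curve $\Gamma$ is a union of log canonical centers, and $-(K_{W_i}+\Sigma_i)$ is $f$-ample. So $R^1f_*\mathcal I_\Gamma=0$ by the vanishing theorem of Ambro and Fujino~\cite[Theorem 11.1]{Fuj11}. Thus $\OO_Z\to f_*\OO_\Gamma$ is surjective, and $f|_\Gamma$ is a closed immersion. The tangent space of $\Gamma$ at $P$ has dimension $n$, so $f$ is unramified at $P$. As $f$ is a contraction, it is an isomorphism near $P$. This proves the claim.

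For each rational $\delta>0$, the transform of $K_W+\Sigma+\delta H$ is semiample on one of these models~\cite{BCHM10}. So $T$ avoids its stable base locus.
\end{proof}

\begin{corollary}\label{cor:places}
Let $\pi\colon W\to X$ be an equivariant log resolution of a pair $(X,B)$, where $B$ is reduced and contains all fixed divisors. Let $E\subset W$ be a fixed divisor meeting $T$. If $(X,B)$ is log canonical at the generic point of $\pi(E)$, then $a_E(X,B)=0$.
\end{corollary}

\begin{proof}
Put $\Sigma=\pi_*^{-1}B+\operatorname{Exc}(\pi)$. Over the log canonical locus, $K_W+\Sigma-\pi^*(K_X+B)$ is the effective exceptional divisor $\sum a_F(X,B)F$. By the negativity lemma, its components lie in $\Bm(K_W+\Sigma)$. Now apply Lemma~\ref{lem:persist}.
\end{proof}

\subsection{Complexity}
We use the following form of~\cite[Theorem 1.2 and Corollary 1.3]{BMSZ18}. Let $(Y,\sum c_iS_i)$ be a projective log canonical pair of dimension $n$, with $-(K_Y+\sum c_iS_i)$ nef. Suppose that the $S_i$ are effective integral divisors, ample and proportional to one another. Then $\sum c_i\leq n+1$. If $\sum c_i>n$, then $Y$ is toric, and all but at most one of its toric prime divisors are among the $S_i$.

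\begin{lemma}\label{lem:count}
Let $X$ have rank one, with $n\geq2$, and assume \textup{(P)}. Let $D_1,\dots,D_m$ be distinct invariant prime divisors with inertia of order $q$. If $m>n$, then $m=n+1$, there is no other fixed divisor, and $K_X+\sum D_i\sim_\qq0$.
\end{lemma}

\begin{proof}
Let $Y=X_\Omega/A$, and let $S_i$ be the image of $D_i$. With its branch divisor, $Y$ is a klt log Fano pair. The coefficients can be increased slightly, so their sum is less than $n+1$. On the other hand, $\varphi(q)\geq n+1$ gives
\[
(n+1)(1-1/q)+(1-1/p)\geq n+1.
\]
So $m=n+1$ and there is no other fixed divisor.

Put $c=2n/(2n+1)$. The pair $(Y,c\sum S_i)$ is klt log Fano and $c(n+1)>n$. So $Y$ is toric. The class of any toric prime divisor is an integral combination of the other ones, because its ray generator is primitive. Hence the class group of $Y$ has rank one. In Cox coordinates $u_0,\dots,u_n$, we may write $\sum S_i=\{Fu_1\cdots u_n=0\}$. Normalize degrees so that $F$ has degree $1$, and let $a_i$ be the degree of $u_i$. We must show that $a_0=1$.

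The pair $(\mathbb A^{n+1},c\{Fu_1\cdots u_n=0\})$ is klt, being a quasi-\'etale cover of a cone over $(Y,c\sum S_i)$. The valuation with weights $(0,1,\dots,1)$ shows that $F$ contains a monomial $u_0^d$. Suppose that $d\geq2$. Let $J$ be the set of $i\geq1$ such that $u_i$ occurs in $F$. Take the valuation with weights $a_i$ for $i\in J\cup\{0\}$, and $0$ otherwise. Its log discrepancy is positive, which means that
\[
\sum_{i\in J}a_i>2n-\frac{2n+1}{d}.
\]
As $a_i\leq1$ for $i\in J$, we get $d=2$, $J=\{1,\dots,n\}$, and $a_i>\frac12$ for $i\geq1$. So each $u_i$ with $i\geq1$ is itself a monomial of $F$, and $a_i=1$. But $a_0=\frac12$ is an integral combination of $a_1,\dots,a_n$, a contradiction.
\end{proof}

\section{Euler characteristics modulo $p$}

In this section we assume (P), and $W$ is a smooth projective rationally connected $n$-fold over $\Omega$ with a faithful action of $A$. Fixed points were obtained from $\chi(\OO_W)=1$ in~\cite{Hau19,Xu19,KZ24}. We refine this idea using the filtration of a modular group ring by powers of the augmentation ideal, as in Olson's work on zero sums~\cite{Ols69}.

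If $\psi_1,\dots,\psi_n$ is a basis of the character group of $A$ and $t_i=\psi_i-1$, then the representation ring modulo $p$ is
\[
\Lambda=\ff_p[t_1,\dots,t_n]/(t_1^q,\dots,t_n^q).
\]
Put $\mm=(t_1,\dots,t_n)$, with $\mm^j=\Lambda$ for $j\leq 0$. A character $\psi$ of order $q$ is part of a basis. Therefore
\begin{equation}\label{eq:divide}
(\psi-1)\lambda\in\mm^{j}\ \text{ and }\ j\leq q\quad\Longrightarrow\quad\lambda\in\mm^{j-1}.
\end{equation}
For an equivariant coherent sheaf $\mathcal F$, put $\chi_A(\mathcal F)=\sum(-1)^i[H^i(\mathcal F)]\in\Lambda$.

Suppose that $\mathcal F$ and $\mathcal F'$ are equivariantly isomorphic outside a closed invariant set $Z$. Then $\chi_A(\mathcal F)-\chi_A(\mathcal F')$ is a combination of Euler characteristics of sheaves supported on $Z$. To see this, extend the graph of the isomorphism to an invariant coherent subsheaf of $\mathcal F\oplus\mathcal F'$, and use the two projections.

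Let $h\in\{1,q/p\}$, and let $T_h$ be the fixed set of $A[ph]$. So $T_1$ is the fixed set of $A[p]$, and $T_{q/p}$ is that of $A$.

\begin{lemma}\label{lem:loc}
If the support of $\mathcal F$ has dimension at most $d$ and avoids $T_h$, then $\chi_A(\mathcal F)\in\mm^{q-h-d}$.
\end{lemma}

\begin{proof}
Let $d=0$. Then $H^0(\mathcal F)$ is a sum of representations induced from subgroups that do not contain $A[ph]$. Such a subgroup lies in $\ker\psi^h$ for a character $\psi$ of order $q$. So the induced representation is divisible by
\[
1+\psi^h+\dots+\psi^{q-h}=(\psi-1)^{q-h}.
\]

Let $d\geq1$. By d\'evissage and induction, we may assume that $\mathcal F$ is a sheaf on the reduced orbit $Z$ of a $d$-dimensional subvariety. The inertia group $I$ of $Z$ acts faithfully on a normal space, so it has rank at most $n-1$. Hence some character $\psi$ of order $q$ is trivial on $I$. As $A/I$ acts generically freely on $Z$, there is a generically invertible rational eigenfunction on $Z$ with character $\psi$. It identifies $\mathcal F\otimes\psi$ with $\mathcal F$ on a dense open subset of $Z$. By induction, $(\psi-1)\chi_A(\mathcal F)\in\mm^{q-h-d+1}$. We conclude by~\eqref{eq:divide}.
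\end{proof}

\begin{corollary}\label{cor:fixed}
The group $A$ has a fixed point on $W$.
\end{corollary}

\begin{proof}
Otherwise $1=\chi_A(\OO_W)\in\mm^{\varphi(q)-n}\subseteq\mm$.
\end{proof}

\begin{proposition}\label{prop:cong}
Put $N=q-h-n+1$, so that $N\geq2$. Let $M$ be an $A$-linearized line bundle such that the stabilizer of each point of $T_h$ acts trivially on its fiber.
\begin{enumerate}
\item We have $\chi_A(M)\equiv1 \pmod{\mm^N}$.
\end{enumerate}
Assume moreover that $M$ is big and that $T_h\cap\Bm(M)=\emptyset$.
\begin{enumerate}\setcounter{enumi}{1}
\item Some subrepresentation $V\subseteq H^0(K_W+M)$ satisfies $[V]\equiv(-1)^n\pmod{\mm^N}$.
\item Let $S$ be a prime divisor whose inertia group $I$, of order $b$, acts trivially on $M|_S$. Then some member of $|K_W+M|$ contains $(\min\{b,N\}-1)S$.
\item Suppose that $b=q$. Let $S'$ be a second such divisor, with inertia group $I'$ of order $b'\leq N$ and $I\cap I'=1$. Then some member of $|K_W+M|$ contains $(N-b')S+(b'-1)S'$.
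\end{enumerate}
\end{proposition}

\begin{proof}
Averaging a local section shows that $M$ is equivariantly trivial near $T_h$. So (1) follows from Lemma~\ref{lem:loc} with $d=n-1$.

For (2), let $\mathcal F=\OO_W(K_W+M)\otimes\mathcal J(\|M\|)$ and $V=H^0(\mathcal F)$. The sheaf $\mathcal F$ has no higher cohomology~\cite[Theorem 11.2.12]{Laz04}. The asymptotic multiplier ideal is trivial outside $\Bm(M)$~\cite[Corollary 2.10]{ELMNP06}. So $\mathcal F\simeq\OO_W(K_W)$ near $T_h$, and $[V]\equiv\chi_A(K_W)=(-1)^n$.

For (3), let $\nu$ be the character of $I$ on the conormal line of $S$. An eigensection of order $j$ along $S$ has character $\nu^{j+1}$. Restricting (2) to $I$, we find that
\[
-(-1)^n+\sum_{j\geq0}c_j\nu^{j+1}\in\ff_p[\nu]
\]
is divisible by $(\nu-1)^{\min\{b,N\}}$. Here $c_j$ counts the members of an eigenbasis of $V$ that have order $j$. This polynomial has nonzero constant term, so its degree is at least $\min\{b,N\}$. This proves (3).

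For (4), restrict to $I\times I'$. The image of $\mm^N$ lies in the ideal generated by $(\nu-1)^{N-b'+1}$. Taking $I'$-invariants is $\ff_p[\nu]$-linear. So $[V^{I'}]\equiv(-1)^n$ modulo $(\nu-1)^{N-b'+1}$. As before, some nonzero section in $V^{I'}$ has order at least $N-b'$ along $S$. Being $I'$-invariant, it has order at least $b'-1$ along $S'$.
\end{proof}

The hypotheses on $M$ hold for a big effective $A$-invariant divisor that avoids $T_h$, with its natural linearization. In that case (3) applies to any $S$ outside the support of $M$.

\section{Seshadri constants and torus actions}

This section provides the tools for case (Q). Let $X$ have rank one, and put $H=-K_X$ and $Y=X/A$. Let $H_Y$ be the $\qq$-divisor class on $Y$ that pulls back to $H$. We write $\epsilon_X$ and $\epsilon_Y$ for the Seshadri constants of $H$ and $H_Y$ at very general points.

We recall Demailly's criterion~\cite[\S5.1]{Laz04}, which on a singular variety is applied to a round-up on a resolution. Let $L$ be an integral divisor on a normal projective $n$-fold such that $L-K$ is ample, with Seshadri constant $\epsilon$ at a very general point. If $\epsilon>n+j$, then $|L|$ separates $j$-jets at a general point. If $\epsilon>2n$, then $|L|$ is birational.

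The first lemma combines the chain construction of Nadel~\cite{Nad91} with the differentiation method of~\cite{EKL95}.

\begin{lemma}\label{lem:chain}
For each $\sigma>\epsilon_X$, there is an $A$-equivariant dominant rational map $X_\Omega\dashrightarrow Z$ whose general fiber $F$ is irreducible, has dimension $f\geq1$, and satisfies $H^f\cdot F\leq(f\sigma)^f$.
\end{lemma}

\begin{proof}
There is a family of pointed irreducible curves $(\Gamma,z)$ with $H\cdot\Gamma\leq \sigma\mult_z\Gamma$, whose marked points dominate $X$. We add its translates under $A$. We may assume that the parameter space is finite and \'etale over an open subset of $X$.

For general $x$, put $F_0=\{x\}$. If some curve marked at a general point of $F_i$ leaves $F_i$, let $F_{i+1}\supsetneq F_i$ be an irreducible variety swept out by such curves. The process stops at a variety $F(x)$ of some dimension $f$, after at most $f$ steps. It is the smallest subvariety through $x$ that contains all the curves marked at its general points. For general $z\in F(x)$, we have $F(z)\subseteq F(x)$, and equality holds by dimension. So the $F(x)$ are the general fibers of an equivariant rational map.

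Fix a general fiber $F$, and suppose that $H^f\cdot F>(f\sigma)^f$. For large divisible $j$, there is a family of nonzero sections $s_x$ of $jH|_F$, with multiplicity greater than $jf\sigma$ at the general point $x\in F$. We claim that $\mult_{F_i}s_x>j(f-i)\sigma$ for all $i$. For the last index this says that $s_x=0$, a contradiction.

Assume the claim for $i$. Regard $s_x$ as a family over the space of triples $(x,z,\Gamma)$ used to build $F_{i+1}$. A derivative of order at most $j(f-i-1)\sigma$ in the parameters has multiplicity greater than $j\sigma$ at $z$. So it vanishes on $\Gamma$. The total space of the curves dominates both $F$ and the parameter space. Hence the multiplicity along it can be computed in either direction~\cite[Lemma 2.1]{EKL95}. This gives the claim for $i+1$.
\end{proof}

Eigensections were used by Xiao~\cite{Xia90} to bound abelian automorphism groups of surfaces of general type. Here they produce a torus action.

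\begin{proposition}\label{prop:torus}
Let $L$ be an invariant integral divisor of degree $\tau$, with
\[
(\tau+1)\epsilon_X>2n\qquad\text{and}\qquad 10\,\tau\,\epsilon_Y<1.
\]
Let $s_0,\dots,s_l$ be a basis of $H^0(X,L)$ made of $A$-eigensections. Then the functions $s_i/s_0$ map $X$ birationally onto a closed subvariety $X^\circ\subseteq\Gm^l$ that is stable under a one-dimensional subtorus.
\end{proposition}

\begin{proof}
The system $|L|$ is birational and separates $n$-jets at a general point. We identify $X$ and $X^\circ$ along a common open set. Let $\gamma$ be the Gauss map, which sends $z$ to the tangent space of $z^{-1}X^\circ$ at the identity.

Suppose first that $\gamma$ is not generically finite. We may work over $\mathbb C$. In logarithmic coordinates, $\gamma$ is the ordinary Gauss map, so its general fibers are locally affine subspaces~\cite[(2.10)]{GH79}. Being algebraic in $\Gm^l$, their components are cosets of subtori. There are countably many subtori, so one of them preserves $X^\circ$, as desired.

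Suppose now that $\gamma$ is generically finite. Let $x\in X$ be very general, with image $y\in Y$, and let $C\subset Y$ be an irreducible curve through $y$. We will show that $10\tau H_Y\cdot C\geq\mult_yC$, contrary to the hypothesis. Let $z$ be a general point of a curve through $x$ lying over $C$. Then $\gamma(z)\neq\gamma(x)$. So $X^\circ$ and its translate $X'=zx^{-1}X^\circ$ pass through $z$ with different tangent spaces.

Put $r=\binom{2n}{n}$ and $r'=\binom{2n-2}{n-1}$, so that $r<4r'$. We claim that the map sending a quadratic form in the $s_i$ to its $n$-jets at $z$ on $X^\circ$ and on $X'$ has rank at least $r+r'$. The jets on $X^\circ$ alone give rank $r$. Choose a linear form $\ell$ with order at least $2$ on $X^\circ$ and order $1$ on $X'$. Linear forms separate $n$-jets on both varieties. So the linear forms $s$ with order at least $n-1$ on $X^\circ$ span a space of $(n-1)$-jets on $X'$ of dimension at least
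\[
\binom{2n-1}{n}-\binom{2n-2}{n}=r'.
\]
The products $\ell s$ have zero $n$-jet on $X^\circ$, and they span at least $r'$ dimensions of $n$-jets on $X'$. The claim follows.

Fix local coordinates and a trivialization of $L$ at $x$. For a quadratic monomial $u$ and $|\beta|\leq n$, put $\lambda_\beta(u)=\partial^\beta u(x)/u(x)$. The $n$-jet of $u$ on $X'$ at $z$ has entries $\lambda_\beta(u)u(z)$. By the claim, we can choose $r+r'$ monomials $u_i$ and $r'$ indices $\beta$ so that
\[
\Phi=\det\bigl(\,j^nu_i\ \big|\ \lambda_\beta(u_i)\,u_i\,\bigr)
\]
does not vanish at $z$. Here $j^n$ denotes the $n$-jet on the smooth locus of $X$. Thus $\Phi$ is a section of $2(r+r')L+cK_X$ for some $c\geq0$. Each row is semi-invariant, so $\Phi$ is semi-invariant. At $x$, the last $r'$ columns repeat some of the first $r$. Hence $\mult_x\Phi\geq r'$.

The divisor of $\Phi$ is therefore the pull-back of an effective $\qq$-divisor on $Y$ that does not contain $C$ and has multiplicity at least $r'$ at $y$. We obtain $2(r+r')\tau H_Y\cdot C\geq r'\mult_yC$, which gives the required inequality.
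\end{proof}

\section{Proof of the main theorems}

We prove the following versions of Theorems~\ref{thm:diag} and~\ref{thm:FT}.

\begin{theorem}\label{thm:D}
Let $X$ be a geometrically rationally connected $G$-variety satisfying \textup{(P)} or \textup{(Q)}. Then $\LL(X)=\LL(x_1,\dots,x_n)$ for some $G$-eigenfunctions $x_i$. In particular, $A\simeq\zz_k^n$.
\end{theorem}

\begin{theorem}\label{thm:C}
In the same setting, let $0\leq\Delta\leq\Theta$ be invariant $\qq$-divisors such that $(X,\Theta)$ is klt, $K_X+\Theta\sim_\qq0$, and $\Theta-\Delta$ is big. Assume that the nonzero coefficients of $\Delta$ are at least $\frac12$. If $\Delta\neq0$, assume that $k\geq2n+2$. Then $-\dv(\omega)\geq\Delta$.
\end{theorem}

Theorems~\ref{thm:diag} and~\ref{thm:FT} follow by taking $\LL=\kk$, and $A=\zz_k^n$ or $A=\zz_q^n$. For Theorem~\ref{thm:FT}, an invariant $\Theta$ is obtained by averaging.

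We argue by induction on $n$, over all ground fields at once. From now on, Theorems~\ref{thm:D} and~\ref{thm:C} are known in dimension less than $n$.

\subsection{Proof of the theorem on complements}
The lifting argument below is an equivariant form of~\cite[Proposition 6.2]{PS01}.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The case $n=1$ is clear. Let $n\geq2$, and take $X$ affine. Let $X'\to X$ be an equivariant plt blow-up at $x$~\cite[Lemma 3.10]{Mor20}, with exceptional divisor $E$. Let $\Delta'$ be the strict transform of $\Delta$, and put $\Delta_E=\operatorname{Diff}_E(\Delta')$. The pair $(E,\Delta_E)$ is klt log Fano, and its nonzero coefficients are at least $\frac12$.

The inertia group $A_E$ is cyclic, so $A/A_E$ contains $\zz_k^{n-1}$. By Theorem~\ref{thm:diag} in dimension $n-1$, we have $A/A_E\simeq\zz_k^{n-1}$ and $|A_E|=k$. By Theorem~\ref{thm:FT}, there is an invariant form $\omega_E$ such that $B_E=-\dv(\omega_E)\geq\Delta_E$ and $(E,B_E)$ is log canonical.

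Take an equivariant log resolution $W\to X'$, and write $K_W+E_W+\Gamma$ for the pull-back of $K_{X'}+E+\Delta'$. The coefficients of $\Gamma$ are less than $1$. Put
\[
M=-K_W-E_W-\lfloor2\Gamma\rfloor=K_W+E_W+\lceil-2(K_W+E_W+\Gamma)\rceil.
\]
By Kawamata--Viehweg vanishing, $H^0(W,M)\to H^0(E_W,M|_{E_W})$ is surjective. On $E_W$, we have $-\dv(\omega_E)\geq\lceil\Gamma|_{E_W}\rceil\geq\lfloor2\Gamma|_{E_W}\rfloor$. So $\omega_E^{-1}$ is a section of $M|_{E_W}$. Lift it to an invariant section $\omega_x^{-1}$ of $M$.

On $X'$, we get $-\dv(\omega_x)=E+B'$, with $B'\geq\lfloor2\Delta'\rfloor\geq\Delta'$ and $\operatorname{Diff}_E(B')=B_E$. By inversion of adjunction~\cite{Kaw07}, $(X',E+B')$ is log canonical near $E$. Let $B$ be the image of $B'$. Then $(X,B)$ is log canonical near $x$. By Lemma~\ref{lem:forms}, $B\geq B_x$.

It remains to show that each component $S$ of $B'$ meeting $E$ has inertia of order $k$. Let $\eta$ be a generic point of $S\cap E$. It is the generic point of a component of $B_E$. By Lemma~\ref{lem:forms}, its inertia group $I\leqslant A$ has order $k^2$. By~\cite[Theorem 4.15]{KM98}, $E+B'$ has exactly two branches at $\eta$, both smooth. So $I$ preserves $S$ and acts on $\OO_{S,\eta}$ through a cyclic group. The kernel of this action has order at least $k$.
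\end{proof}

\subsection{Proof of the main projective theorem}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We divide the proof into steps.

\medskip
\textit{Step 0: Dimension one.}

The group $A$ is cyclic of order at least $3$. Its two fixed points on the conic $X$ have distinct tangent characters, so each of them is invariant. Let $y$ be a function with a simple zero at one and a simple pole at the other. The line $\LL y$ is $G$-stable, so it contains an eigenfunction. From now on, $n\geq2$.

\medskip
\textit{Step 1: Reduction to finding a fibration.}

By a \emph{fibration}, we mean a $G$-equivariant dominant rational map $X\dashrightarrow Z$ with $0<\dim Z<n$ and geometrically rationally connected generic fiber. Suppose that one exists. Let $A_F$ and $A_Z$ be the kernel and the image of the action of $A$ on $Z$. Put $c=\dim Z$ and $f=n-c$.

Under (P), Corollary~\ref{cor:fixed} gives a fixed point on a smooth model of $Z$. So $A_Z$ has rank at most $c$, and $A_F$ contains $\zz_q^f$. Under (Q), the inductive hypothesis shows that $|A_Z|\leq k^c$, so $|A_F|\geq k^f$. In both cases, the theorem applies to the generic fiber. Thus $\LL(X)$ is generated over $\LL(Z)$ by $f$ eigenfunctions, and $A_F\simeq\zz_k^f$. Then the theorem applies to $Z$ as well, and we are done.

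We assume from now on that there is no fibration, and seek a contradiction. Every equivariant Mori fiber space birational to $X$ then has rank one. So we may assume that $X$ is terminal of rank one.

\medskip
\textit{Step 2: The case \textup{(Q)}.}

Take $X_\Omega\dashrightarrow Z$ and $F$ as in Lemma~\ref{lem:chain}, with $F$ very general. The variety $Z$ is rationally connected, so $|A_F|\geq k^f$ as in Step 1. The image $\bar F\subset Y$ of $F$ satisfies
\[
\epsilon_Y^f\leq H_Y^f\cdot\bar F\leq (f\sigma/k)^f.
\]
Letting $\sigma$ tend to $\epsilon_X$, we obtain
\begin{equation}\label{eq:sesh}
\epsilon_Y\leq n\epsilon_X/k.
\end{equation}
This argument applies to any $X$ of rank one that satisfies (Q).

Let $\tau=\lfloor 2n/\epsilon_X\rfloor$. Then $10\tau\epsilon_Y\leq20n^2/k<1$. Apply Proposition~\ref{prop:torus} to $L=-\tau K_X$ and a basis of $G$-eigensections. The quotient by the subtorus is a fibration, a contradiction. In the remaining steps, we assume (P).

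\medskip
\textit{Step 3: The fixed divisors of $X$.}

For $a\in A$ of order $p$, let $D_a$ be the sum of the prime divisors fixed pointwise by $a$. It is invariant, so it is zero or ample. A general complete intersection surface lies in the smooth locus of $X$. It meets $D_a$ in a smooth curve, which is connected by ampleness. So $D_a$ is zero or prime. Hence each fixed divisor is invariant, and the inertia groups of two distinct fixed divisors meet trivially.

Let $D$ be the sum of all fixed divisors. Let $\pi\colon W\to X$ be an equivariant log resolution of $(X,D)$, and put $\Sigma=\pi^{-1}(D)_{\rm red}$. The pair $(X,D)$ is klt outside $D$. So $\Sigma$ contains all fixed divisors meeting $T_1$, by Corollary~\ref{cor:places}. Consequently, the stabilizer of a point of $T_1$ acts trivially on the fiber of $\OO_W(K_W+\Sigma)$. By Lemma~\ref{lem:persist}, $T_1$ avoids $\Bm(K_W+\Sigma)$. As $T_1\neq\emptyset$ by Corollary~\ref{cor:fixed}, the divisor $K_W+\Sigma$ is pseudo-effective.

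Let $D_1,\dots,D_m$ be the components of $D$ with inertia of order $q$. Call the other components \emph{small}. By Theorem~\ref{thm:comp}, a small component contains no $A$-fixed point. The image of an $A$-fixed point of $W$ lies on $D$, so $m\geq1$. Put $d=\max_i\deg D_i$.

Let $D'$ be small. Apply Proposition~\ref{prop:cong}(3) with $h=q/p$ and $M=\lceil\pi^*D'\rceil$, and push forward to $X$. As $\deg K_X<0$, the degree of $D'$ exceeds that of every other component of $D$. So there is at most one small component. The same proposition gives
\begin{equation}\label{eq:small}
\deg D'>(\varphi(q)-n)\,d.
\end{equation}

\medskip
\textit{Step 4: The divisor $K_W+\Sigma$ is not big.}

Suppose that it is big. Then so is $K_X+D$, and Lemma~\ref{lem:count} gives $m\leq n$. We apply Proposition~\ref{prop:cong} with $h=1$, $N=q-n$, and $M=K_W+\Sigma$. Members of $|K_W+M|$ push forward to members of $|2K_X+D|$, whose degree is less than $\deg D$.

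If there is no small component, part (3) gives $nd\geq\deg D>(q-n-1)d$. This contradicts $q\geq2n+1$.

Suppose that there is a small component $D'$, with inertia of order $b$. Then $b\leq q/2\leq N$, and part (4) gives
\[
nd+\deg D'>(q-n-b)\,d+(b-1)\deg D'.
\]
Together with~\eqref{eq:small}, this yields
\[
n>q-n-2+(b-2)(\varphi(q)-n-1).
\]
If $p=2$, then $q\geq2n+2$, and the right side is at least $n$. If $p$ is odd, then $b\geq3$ and $q\geq9$. In this case $\varphi(q)-n\geq\frac{2q}{3}-\frac{q-1}{2}\geq2$, and the right side is again at least $n$. Both cases are impossible.

\medskip
\textit{Step 5: A log Calabi--Yau model.}

Let $D^*\sim_\qq D$ be a general invariant effective $\qq$-divisor. For small $\delta>0$, the boundary $\Sigma-\delta\pi^*D+\delta\pi^*D^*$ is big and klt. So $K_W+\Sigma$ has an equivariant good minimal model~\cite{BCHM10}. The general fiber of its semiample contraction is of Fano type. This contraction is not birational by Step 4, and it is not a fibration. So it maps to a point. Thus $\kappa(K_W+\Sigma)=0$, and the minimal model is a log Calabi--Yau pair on a variety of Fano type. Running an equivariant MMP for the canonical divisor, we reach a log canonical pair $(X_1,B)$, where $X_1$ has rank one, $B$ is the image of $\Sigma$, and $K_{X_1}+B\sim_\qq0$.

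Since $\Sigma=\lceil\delta\pi^*D\rceil$, the divisor $K_W+\Sigma$ has no higher cohomology. By Proposition~\ref{prop:cong}(1), $H^0(K_W+\Sigma)$ is spanned by one form $\eta$, whose character is congruent to $1$ modulo $\mm^{q-n}$. A nontrivial character has the form $\psi^{p^j}=1+(\psi-1)^{p^j}$, with $\psi$ of order $q$ and $p^j\leq q/2<q-n$. So $\eta$ is $A$-invariant. On $X_1$ we have $\dv(\eta)=-B$. By Lemma~\ref{lem:forms}, $B$ contains all fixed divisors.

\medskip
\textit{Step 6: On a model of rank one where $\eta$ has no zeros, its polar divisor is $G$-prime.}

Let $X'$ be such a model, and let $B'$ be the polar divisor. The pair $(X',B')$ is crepant to $(X_1,B)$, so it is log canonical. Suppose that $B'$ contains two $G$-prime divisors $S_1$ and $S_2$. Choose linearly equivalent Cartier multiples of them. Let $X''\to X'$ be the normalized graph of the resulting equivariant pencil.

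The fibers of $X''\to X'$ have dimension at most one. So each exceptional divisor dominates a codimension two component of $S_1\cap S_2$. At the generic point of such a component, $(X',B')$ is a cyclic quotient of a normal crossing pair~\cite[Theorem 4.15]{KM98}, and the pencil is monomial. Hence each exceptional divisor is a log canonical place of $(X',B')$. For small $\delta>0$, the crepant pull-back of $(X',(1-\delta)B')$ therefore has effective boundary. So $X''$ is of Fano type. The Stein factorization of $X''\to\pp^1$ is then a fibration, a contradiction.

\medskip
\textit{Step 7: An eigenfunction that is regular along a log canonical place.}

By Step 6, $B$ is $G$-prime. The variety $X_1\setminus B$ is affine, so it carries regular $G$-eigenfunctions whose $A$-character has order $q$. Choose one, say $f$, with the least pole order $j$ along $B$. Let $\psi$ be its character, and write $\dv(f)=F-jB$. Let $W_1\to X_1$ be an equivariant log resolution of $(X_1,B+F)$. We claim that $\ord_Ef\geq0$ for some pole $E\subset W_1$ of $\eta$.

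Suppose not. Let $M$ be the strict transform of $F$ plus a large multiple of all the exceptional divisors that are not poles of $\eta$. Then $M-\dv(f)$ is effective, and its support contains the preimage of the ample divisor $B$. So $M$ is big. By Corollary~\ref{cor:places}, each $A[p]$-fixed point of $W_1$ lies on $n$ poles of $\eta$. By the normal crossing condition, it does not lie on $M$.

Let $V$ be given by Proposition~\ref{prop:cong}(2) with $h=1$. Then $fV/\eta$ is a subrepresentation of $H^0(X_1,(j-1)B)$, and its class is $\pm\psi$ modulo $\mm^2$. By the choice of $f$, every character in $H^0(X_1,(j-1)B)$ has order less than $q$. Such a character is a $p$-th power, so it is $1$ modulo $\mm^2$. Hence $\psi$ is constant modulo $\mm^2$, which is false. This proves the claim.

\medskip
\textit{Step 8: The two-ray game.}

The divisor $E$ is exceptional over $X_1$. We replace it by the $G$-prime divisor that contains it. It consists of log canonical places of $(X_1,B)$. By~\cite[Corollary 1.4.3]{BCHM10}, applied to $(X_1,(1-\delta)B)$, we can extract it on a variety $X_2$ of Fano type and invariant Picard rank two.

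Run an equivariant $(-E)$-MMP on $X_2$. It ends with a Mori fiber space, hence with a variety $X_3$ of rank one. So it contracts exactly one $G$-prime divisor. This divisor is not $E$, since $E$ is positive on each contracted ray. By Step 6, it must be the strict transform of $B$. Then the nonconstant function $f$ has no poles on $X_3$. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that the inequality fails along a $G$-prime divisor $S$. Then $S$ is not a pole of $\omega$, and it is either a zero of $\omega$ or a component of $\Delta$. If $n=1$, then $S$ is a component of $\Delta$ with at least $k\geq4$ points, which is impossible. Let $n\geq2$.

\medskip
\textit{Step 1: Reduction to rank one.}

Pass to a small $G\qq$-factorialization and run an equivariant $(-S)$-MMP. The hypotheses are preserved, and $S$ is not contracted. We reach a Mori fiber space $X\to Z$ on which $S$ is horizontal. Suppose that $\dim Z>0$. By Step 1 of the previous proof and Lemma~\ref{lem:forms}, $\omega$ is the product of the corresponding forms of $Z$ and of the generic fiber. This contradicts the theorem for the generic fiber. So $X$ has rank one.

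Write $\dv(\omega)=R_0-D$, where $D=D_1+\dots+D_m$ is the polar divisor. The $D_i$ are toric valuations, so they are invariant and have inertia of order $k$. If $R_0\neq0$, put $R=R_0$; then $\deg R=\deg D-1$. Otherwise put $R=S$; then $\deg D=1$ and $\deg R<2$. In both cases,
\begin{equation}\label{eq:R}
\deg(K_X+R)<\deg D\qquad\text{and}\qquad\deg R<2\deg D.
\end{equation}

\medskip
\textit{Step 2: The divisor $R$ avoids the fixed points.}

Let $p$ be a prime factor of $k$. Let $\pi\colon W\to X$ be any equivariant resolution that is also a log resolution of the toric pair $(\pp^n,\sum H_i)$. Let $P\in W$ be fixed by $A[p]$. We claim that $x=\pi(P)$ does not lie on $R$.

By Corollary~\ref{cor:places}, $P$ lies on $n$ poles of $\omega$. So the blow-up of $P$ defines a toric valuation $v$. In particular, $P$ and $x$ are fixed by $A$. Let $\omega_x$ and $B_x$ be given by Theorem~\ref{thm:comp} for $(X,\Delta)$. As $D\leq B_x$ near $x$, the function $u=\omega/\omega_x$ is regular at $x$. Moreover, $v(u)=-a_v(X,B_x)\leq0$. So $u$ is a unit at $x$. Thus $-\dv(\omega)=B_x\geq\Delta$ near $x$, and the claim follows.

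\medskip
\textit{Step 3: The case \textup{(P)}.}

Apply Proposition~\ref{prop:cong}(3) with $h=1$ and $M=\lceil\pi^*R\rceil$. By~\eqref{eq:R}, we get $\deg D>(q-n-1)\deg D_i$ for all $i$. So $m\geq q-n\geq n+1$. By Lemma~\ref{lem:count}, $m=n+1$ and $R_0=0$. Then $q=2n+1$ and $\Delta\neq0$, which was excluded.

\medskip
\textit{Step 4: The case \textup{(Q)}.}

The Seshadri constant of $-K_Y$ is at most $n+1$, since $\OO_Y$ does not separate $1$-jets. By the Hurwitz formula, $(k-1)\epsilon_Y\deg D\leq n+1$. Let $L$ be the least positive multiple of $R$ whose degree $\tau$ satisfies $\tau\epsilon_X\geq2n$. By~\eqref{eq:sesh} and~\eqref{eq:R},
\[
\tau\epsilon_Y<\frac{2n^2}{k}+\frac{2(n+1)}{k-1}\leq\frac{2(n+1)^2}{k}\leq\frac1{10}.
\]
Apply Proposition~\ref{prop:torus} to a basis of $G$-eigensections with $\dv(s_0)=L$. Let $Z$ be the quotient by the subtorus. Then $\LL(X)=\LL(Z)(y)$ for an eigenfunction $y$, and $s_i/s_0\in\LL(Z)\,y^{w_i}$, where some $w_i$ is nonzero. So one of the two valuations $v=\pm\ord_y$ has $v(s_i/s_0)<0$ for some $i$. Its center lies in $R$.

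The action on $Z$ is birationally diagonal, by Step 1 of the previous proof. So $v$ is a toric valuation. Choose $W$ on which $v$ is a divisor. This divisor is equivariantly birational to a smooth projective toric variety on which $A$ acts through the torus. So it contains an $A$-fixed point~\cite[Proposition A.2]{RY00}. This contradicts Step 2.
\end{proof}

\subsection{Proof of the main local theorem}
The passage to singularities is the one used in~\cite[Theorem 6.3]{Mor20}. We do not need to choose a bounded complement first, and so the coefficients of $\Delta$ play no role.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $Y\to X$ be the universal cover, with Galois group $\Pi=\pi_1^{\rm reg}(X,\Delta;x)$. Take a plt blow-up of $(X,\Delta)$ at $x$, with exceptional divisor $E$. Its normalized pull-back is a $\Pi$-equivariant plt blow-up of the induced klt pair on $Y$~\cite[proof of Lemma 3.10]{Mor20}. Its exceptional divisor $E_Y$ is of Fano type, and $E=E_Y/\Pi$.

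The inertia group of $E_Y$ is cyclic, so the image of $\zz_k^n$ in $\operatorname{Aut}(E_Y)$ contains $\zz_k^{n-1}$. Theorems~\ref{thm:diag} and~\ref{thm:FT} in dimension $n-1$ give the second assertion. Finally, the plt blow-up induces a degeneration of $x\in(X,\Delta)$ to a klt orbifold cone over $E$~\cite[\S2.4]{LX20}. This cone is an lce-tq singularity.
\end{proof}

\section{Applications and examples}\label{sec:ex}

Theorem~\ref{thm:diag}, applied to a regularization of the action, has the following consequence.

\begin{corollary}
Let $k$ be as in Theorem~\ref{thm:diag}. Every subgroup of $\operatorname{Bir}(\pp^n)$ isomorphic to $\zz_k^n$ is conjugate to the $k$-torsion of the diagonal torus.
\end{corollary}

We now show that the prime power bounds are optimal. The examples are of Fermat type; compare the threefolds in~\cite{Log26}. We use the following obstruction.

\begin{lemma}\label{lem:wall}
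Let $A=\zz_k^n$ act faithfully on an $n$-fold $X$, with $k\geq2$. Let $C$ be an invariant irreducible curve that meets the smooth locus and has inertia group $I\simeq\zz_k^{n-1}$. If the action is birationally diagonal, then $C$ is rational.
\end{lemma}

\begin{proof}
Generically, $C$ is the transversal intersection of $n-1$ fixed divisors. They define an invariant monomial valuation $v$, with value group $\zz^{n-1}$ and residue field $\kk(C)$. The character of $I$ on an eigenfunction $f$ is $v(f)$ modulo $k$. So the values $v(x_i)$ span a group of rank $n-1$. After a monomial change of coordinates, $v(x_1)=0$ and $v(x_2),\dots,v(x_n)$ are independent. The residue of $x_1$ has a nontrivial character, so it is not constant. Hence the residue field of $v$ is $\kk(x_1)$.
\end{proof}

\begin{example}
Let $n\geq2$ and $3\leq k\leq2n$. Let $X_{n,k}$ be the double cover of $\pp^n$ given by
\[
y^2=1+x_1^k+\dots+x_n^k.
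\]
Its branch divisor is snc of degree $2\lceil k/2\rceil\leq2n$, so it is a klt Fano variety. It contains the curve $y^2=1+x_1^k$ of positive genus. By Lemma~\ref{lem:wall}, the action of $\mu_k^n$ is not birationally diagonal. For $k=2$, use the action of $\mu_2^n$ on $X_{n,4}$. Thus Theorem~\ref{thm:diag} fails for all $2\leq k\leq2n$. For $n\geq3$, the variety $X_{n,2n}$ is not rational~\cite{Isk80,Puk89}.

For $2\leq k\leq2n+1$, the pair $(\pp^n,\frac12\{\sum_{i=0}^n x_i^k=0\})$ is klt log Fano and $\mu_k^n$-invariant. So the bound $2n+2$ in Theorem~\ref{thm:FT} is optimal.
\end{example}

\begin{example}
Let $n\geq3$ and $3\leq k\leq2n-2$. The isolated singularity
\[
Y=\{y^2=x_0^{2k}+x_1^k+\dots+x_{n-1}^k\}\subset\mathbb A^{n+1}
\]
is homogeneous of degree $2k$ for the weights $(k;1,2,\dots,2)$. It is klt, since $k+2n-1>2k$, and its punctured germ is simply connected. Let $(X,\Delta)$ be its log quotient by $\mu_k^n$. Then $\Delta$ has standard coefficients, $\pi_1^{\rm reg}(X,\Delta;x)=\mu_k^n$, and $Y$ is the universal cover. The weighted blow-up is plt, and its exceptional divisor $E_Y$ is equivariantly birational to $X_{n-1,k}$. So the second assertion of Theorem~\ref{thm:local} fails. The example with $k=4$ also covers $k=2$.

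For $n\geq2$ and $2\leq k\leq2n-1$, the singularity $y^2=x_1^k+\dots+x_n^k$ is klt. Add the fixed divisors $\{x_1\cdots x_n=0\}$ of $\mu_k^n$. The valuation with weights $(k;2,\dots,2)$ then has log discrepancy $-k$. So Theorem~\ref{thm:comp} fails for these $k$.
\end{example}

\begin{example}\label{ex:composite}
Let $n$ be even and $k=2n+2$. The quasi-smooth hypersurface
\[
\{y^2=z^{n+1}+x_1^k+\dots+x_n^k\}\subset\pp(n+1,2,1,\dots,1)
\]
is a klt Fano $n$-fold. The group $\mu_2\times\mu_{n+1}\times\mu_k^{n-1}\simeq\zz_k^n$ acts faithfully, by scaling $y,z,x_2,\dots,x_n$. The curve $\{x_2=\dots=x_n=0\}$ has genus $n/2$. By Lemma~\ref{lem:wall}, the action is not birationally diagonal. So in Theorem~\ref{thm:diag} the prime power $q\geq2n+1$ cannot be replaced by an arbitrary integer $k\geq2n+1$.
\end{example}

\begin{thebibliography}{ELMNP06}

\bibitem[Bea07]{Bea07} A.~Beauville, \emph{$p$-elementary subgroups of the Cremona group}, J. Algebra \textbf{314} (2007), 553--564.

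\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bra21]{Bra21} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. \textbf{226} (2021), 845--896.

\bibitem[BFMS22]{BFMS22} L.~Braun, S.~Filipazzi, J.~Moraga, and R.~Svaldi, \emph{The Jordan property for local fundamental groups}, Geom. Topol. \textbf{26} (2022), 283--319.

\bibitem[BMSZ18]{BMSZ18} M.~Brown, J.~McKernan, R.~Svaldi, and H.~Zong, \emph{A geometric characterization of toric varieties}, Duke Math. J. \textbf{167} (2018), 923--968.

\bibitem[dFKX17]{dFKX17} T.~de Fernex, J.~Koll\'ar, and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle, and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

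\bibitem[ELMNP06]{ELMNP06} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye, and M.~Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[GH79]{GH79} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 355--452.

\bibitem[Hau19]{Hau19} O.~Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019), 260--288.

\bibitem[Isk80]{Isk80} V.~A.~Iskovskikh, \emph{Birational automorphisms of three-dimensional algebraic varieties}, J. Soviet Math. \textbf{13} (1980), 815--868.

\bibitem[Kaw07]{Kaw07} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

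\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KZ24]{KZ24} J.~Koll\'ar and Z.~Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LX20]{LX20} C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627.

\bibitem[Log26]{Log26} K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds III: Classification}, arXiv:2611.28885.

\bibitem[Mor20]{Mor20} J.~Moraga, \emph{Kawamata log terminal singularities of full rank}, arXiv:2007.10322.

\bibitem[Nad91]{Nad91} A.~Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. \textbf{4} (1991), 681--692.

\bibitem[Ols69]{Ols69} J.~E.~Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

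\bibitem[Pro21]{Pro21} Yu.~Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem[PS01]{PS01} Yu.~Prokhorov and V.~V.~Shokurov, \emph{The first main theorem on complements: from global to local}, Izv. Math. \textbf{65} (2001), 1169--1196.

\bibitem[Puk89]{Puk89} A.~V.~Pukhlikov, \emph{Birational automorphisms of a double space and double quadric}, Math. USSR-Izv. \textbf{32} (1989), 233--243.

\bibitem[RY00]{RY00} Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

\bibitem[Xia90]{Xia90} G.~Xiao, \emph{On abelian automorphism group of a surface of general type}, Invent. Math. \textbf{102} (1990), 619--631.

\bibitem[Xu14]{Xu14} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

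\bibitem[Xu18]{Xu18} J.~Xu, \emph{Finite $p$-groups of birational automorphisms and characterizations of rational varieties}, arXiv:1809.09506.

\bibitem[Xu19]{Xu19} J.~Xu, \emph{A remark on the rank of finite $p$-groups of birational automorphisms}, arXiv:1912.10865.

\bibitem[Zha06]{Zha06} Q.~Zhang, \emph{Rational connectedness of log $\qq$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
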